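\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\SO}{\mathsf{SO}}
\newcommand{\gS}{\mathsf{S}}
\newcommand{\gT}{\mathsf{T}}
\newcommand{\gG}{\mathsf{G}}
\newcommand{\gH}{\mathsf{H}}
\newcommand{\gK}{\mathsf{K}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fso}{\mathfrak{so}}
\newcommand{\pro}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\grad}{grad}

\begin{document}

\title[Convexity and Brieskorn varieties]{Convexity and the obstruction to non-negative curvature on Brieskorn varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

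\maketitle

Actions with a one-dimensional orbit space are among the few known sources of non-negative sectional curvature. Grove and Ziller \cite{GZ} constructed invariant metrics of this kind whenever both singular orbits have codimension two, and conjectured that the hypothesis could be dropped. Grove, Verdiani, Wilking and Ziller \cite{GVWZ} found counterexamples among the Brieskorn varieties
\[
M_d^{2n-1}=\{z\in\C^{n+1}\mid z_0^d+z_1^2+\dots+z_n^2=0,\ |z|=1\},
\]
a family which includes the Kervaire spheres. Here $\gS^1\times\SO(n)$ acts by
\[
(e^{i\theta},a)(z_0,Z)=(e^{2i\theta}z_0,\,e^{id\theta}aZ),\qquad (z_0,Z)\in\C\oplus\C^n,
\]
with cohomogeneity one and with singular orbits of codimensions $2$ and $n-1$. We give a short proof of their main theorem. Throughout, metrics need only be of class $C^2$.

\begin{main}[\cite{GVWZ}]
If $n\ge4$ and $d\ge3$, then every $\gS^1\times\SO(n)$ invariant metric on $M_d^{2n-1}$ has a plane of negative sectional curvature.
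\end{main}

The proof in \cite{GVWZ} describes the metric by six functions and their smoothness conditions. After finding parallel Jacobi fields, it computes four components of the curvature tensor and compares the resulting upper and lower asymptotic bounds at a singular orbit. Related methods were used by He \cite{He}, and by He and Rajan \cite{HR}, for other actions.

We work instead with the inverse $Q$ of the Gram matrix of certain Killing fields. By an observation of Verdiani and Ziller \cite{VZ1}, closely related to Wilking's transversal Jacobi equation \cite{Wi}, such a matrix is convex along geodesics normal to the orbits. The new point is to apply this to the subgroup $\SO(n)$, whose normal geodesics can pass beside the orbit of codimension two. Near that orbit we obtain a non-negative convex function which vanishes on both walls of a wedge of angle $2\pi/d$. If $d\ge3$, a geodesic runs from one wall to the other, so the function vanishes at an interior point. If $n\ge4$, this vanishing spreads to the other singular orbit, which is absurd. No curvature formula for homogeneous spaces and no sharp estimate is needed.

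Two ideas are retained from \cite{GVWZ}: the reduction to a single function, and the use of a pair of commuting Killing fields to bound its logarithmic derivative. We carry out the reduction by convexity, in the manner of \cite{VZ1,VZ2}. All of these ingredients are proved below. They also give the second theorem of \cite{GVWZ}.

\begin{main}[\cite{GVWZ}]
Let $\ell_-,\ell_+\ge2$ be integers, not both equal to $2$. Then infinitely many compact cohomogeneity one manifolds whose singular orbits have codimensions $\ell_-$ and $\ell_+$ carry no invariant metric with $\sec\ge0$.
\end{main}

Section 1 collects the facts about the action that do not involve curvature. Theorem A is proved in Section 2, and Theorem B in Section 3.

\section{Brieskorn varieties and their Killing fields}

Let $n\ge4$ and $d\ge3$, and fix an invariant metric $\pro{\ }{\ }$ on $M=M_d^{2n-1}$. We identify elements of $\fso(n)$ with their Killing fields. A dot denotes the Euclidean product, and $x\wedge y\in\fso(n)$ is the map $z\mapsto(x\cdot z)y-(y\cdot z)x$.

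The fixed point set of $\SO(n-2)$ is the totally geodesic $3$-manifold
\[
\Sigma=M\cap\{z_3=\dots=z_n=0\}.
\]
Its normal space at each point is $\C^{n-2}$, the sum of the non-trivial $\SO(n-2)$-submodules of the tangent space of $M$. Let $\fm$ be the span of
\[
E_j=e_1\wedge e_{j+2},\qquad F_j=e_2\wedge e_{j+2},\qquad 1\le j\le n-2 .
\]
On $\Sigma$ these fields take the values $z_1e_{j+2}$ and $z_2e_{j+2}$. Hence they frame the normal bundle wherever $z_1,z_2$ are independent over $\R$. Since $[\fm,\fm]\subset\fso(2)\oplus\fso(n-2)$, their brackets restrict on $\Sigma$ to multiples of $X=e_1\wedge e_2$, a nowhere vanishing field tangent to $\Sigma$.

In terms of $u=z_1+iz_2$ and $v=z_1-iz_2$, the equations of $\Sigma$ are
\[
z_0^d+uv=0,\qquad 2|z_0|^2+|u|^2+|v|^2=2,
\]
and $z_1,z_2$ are independent exactly where $|u|\ne|v|$. If $r_\psi\in\SO(2)$ is the rotation by $\psi$, the torus $\gT=\gS^1\times\SO(2)$ acts on $\Sigma$ by
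\[
(e^{i\theta},r_\psi)(z_0,u,v)=(e^{2i\theta}z_0,\ e^{i(d\theta+\psi)}u,\ e^{i(d\theta-\psi)}v).
\]
Its orbits are the level sets of $|u/v|\in[0,\infty]$. The extreme ones are the circles $C_0=\{u=0\}$ and $C_1=\{v=0\}$.

Let $\gamma\colon[0,L_1]\to\Sigma$ be a shortest unit speed geodesic from $C_0$ to $C_1$. It meets each $\gT$-orbit once, and orthogonally. Let $L$ be the time at which $|u|=|v|$. After moving $\gamma$ by some $r_\psi$, we have $u=v$, that is $z_2=0$, at $\gamma(L)$. So at $\gamma(L)$ the $F_j$ vanish and the $E_j$ are linearly independent.

Let $P$ be the Gram matrix of $E_1,\dots,E_{n-2},F_1,\dots,F_{n-2}$, regarded as a function on $\Sigma$, and put $Q=P^{-1}$ where $|u|\ne|v|$. For $a\in\gT\times\SO(n-2)$, the matrix of $\Ad_a$ on $\fm$ is orthogonal, and
\begin{equation}\label{equiv}
P(ap)=\Ad_aP(p)\Ad_a^{-1}.
\end{equation}
In particular $P$ is $\gS^1$ invariant. Since $\gS^1$ is transitive on $C_0$, the matrices $P,Q$ have constant values $P_0,Q_0$ there, and these commute with $\SO(2)\times\SO(n-2)$. Moreover, $e^{2\pi i/d}\in\gS^1$ fixes $u,v$ and multiplies $z_0$ by $e^{4\pi i/d}\ne1$, so its fixed point set in $\Sigma$ is $C_0\cup C_1$. Along this set the gradient of an $\gS^1$ invariant function is therefore tangent to it, and
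\begin{equation}\label{ends}
(Q\circ\gamma)'(0)=(Q\circ\gamma)'(L_1)=0 .
\end{equation}

Finally we need polar coordinates around $C_0$. The element $h_\varphi=(e^{i\varphi/2},r_{d\varphi/2})$ fixes $v$ and multiplies $z_0$ by $e^{i\varphi}$. As $z_0$ and $\arg v$ are local coordinates on $\Sigma$ near $C_0$, it rotates the normal plane of $C_0\subset\Sigma$ at $\gamma(0)$ through the angle $\varphi$. This plane is $X^\perp$. Identify it with $\C$ so that $\gamma'(0)=1$ and $h_\varphi$ acts as $e^{i\varphi}$. Then
\begin{equation}\label{polar}
(\theta,\zeta)\longmapsto (e^{i\theta},\Id)\exp_{\gamma(0)}\zeta=(e^{i\theta},\Id)\,h_\varphi\gamma(t),\qquad \zeta=te^{i\varphi},
\end{equation}
defines $C^1$ coordinates on $\Sigma$ near $\gamma(0)$.

\section{Convexity and Proof of Theorem A}

Suppose that $\sec\ge0$. We begin with two facts valid in any manifold of non-negative curvature. The first is a matrix form of the convexity found in \cite{VZ1}, and the second is a standard consequence of the Gauss equation.

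\begin{lem}\label{convex}
Let $J_1,\dots,J_N$ be Killing fields which frame a parallel subbundle along a geodesic $c$, and whose brackets are orthogonal to $c'$. Then their Gram matrix $P$ and its inverse $Q$ satisfy, along $c$,
\[
Q''\ge\tfrac32\,Q'PQ'\ge0 .
\]
\end{lem}

\begin{proof}
The Killing equation gives
\begin{equation}\label{sym}
\pro{J_\alpha'}{J_\beta}-\pro{J_\alpha}{J_\beta'}=\pro{[J_\alpha,J_\beta]}{c'}=0 .
\end{equation}
Thus $(\pro{J_\alpha'}{J_\beta})=\frac12P'$. Since the $J_\alpha'$ lie in the span of the $J_\beta$, their Gram matrix is $\frac14P'QP'$. The Jacobi equation and $\sec\ge0$ now give $P''\le\frac12P'QP'$. Hence
\[
Q''=Q(2P'QP'-P'')Q\ge\tfrac32\,QP'QP'Q=\tfrac32\,Q'PQ'. \qedhere
\]
\end{proof}

\begin{lem}\label{gauss}
At a point where two commuting Killing fields $A,B$ are linearly independent,
\[
\pro{\grad|A|^2}{\grad|B|^2}\le|\grad\pro AB|^2 .
\]
\end{lem}

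\begin{proof}
The Killing equation and $\nabla_AB=\nabla_BA$ give $\grad\pro AB=-2\nabla_AB$, and likewise for $|A|^2$ and $|B|^2$. These three functions are constant on the integral surface of $A,B$. So this surface is flat, and $\nabla_AA$, $\nabla_AB$, $\nabla_BB$ are normal to it. The Gauss equation reads
\[
|\nabla_AB|^2-\pro{\nabla_AA}{\nabla_BB}=\pro{R(A,B)B}{A}\ge0 . \qedhere
\]
\end{proof}

We return to the Brieskorn variety. Call a geodesic of $\Sigma$ \emph{horizontal} if it is orthogonal to the Killing field $X$ at one point, and hence at all points. The normal bundle of $\Sigma$ is parallel. So Lemma \ref{convex} applies to the fields $E_j,F_j$ along every horizontal geodesic in $\{|u|\ne|v|\}$, and in particular along $\gamma$ for $t\ne L$.

Let $\Pi$ be the coordinate projection of $\fm$ onto the span of the $F_j$.

\begin{lem}\label{rigid}
There is a function $\rho\ge0$ on $[0,L)$ with $Q(\gamma(t))=Q_0+\rho(t)\Pi$.
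\end{lem}

\begin{proof}
Let $q(t)$ be the trace of the diagonal block of $Q(\gamma(t))$ belonging to the $E_j$. It is convex on $[0,L)$ and on $(L,L_1]$. This block does not change if each $F_j$ is replaced by $F_j/(t-L)$. The new fields are $C^1$ across $t=L$, where they take the values $F_j'(L)$. These values are linearly independent, since the $F_j$ are independent Jacobi fields vanishing at $L$, and they are orthogonal to the $E_i(L)$ by \eqref{sym}. So the new Gram matrix is invertible at $L$, and $q$ extends to a convex $C^1$ function on $[0,L_1]$. By \eqref{ends} we have $q'(0)=q'(L_1)=0$, so $q$ is constant.

Lemma \ref{convex} now gives $0=q''\ge\frac32\sum_j\xi_j\cdot P\xi_j$, where $\xi_j$ is the column of $Q'$ belonging to $E_j$. Hence these columns vanish, and only the diagonal block of $Q$ belonging to the $F_j$ can vary on $[0,L)$. That block is symmetric and commutes with $\SO(n-2)$, so it is scalar. Finally, $\rho$ is convex with $\rho(0)=\rho'(0)=0$, so $\rho\ge0$.
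\end{proof}

By \eqref{equiv} it follows that, for $0\le t<L$,
\begin{equation}\label{Q}
Q\big((e^{i\theta},r_\psi)\gamma(t)\big)=Q_0+\rho(t)\Pi_\psi,
\qquad \Pi_\psi=\Ad_{r_\psi}\Pi\Ad_{r_\psi}^{-1}.
\end{equation}
Here $\Pi_\psi$ is the Euclidean projection onto the span of the vectors $-\sin\psi\,E_j+\cos\psi\,F_j$.

\begin{lem}\label{wedge}
The function $\rho$ has a zero in $(0,L)$.
\end{lem}

\begin{proof}
The first diagonal entry $f$ of $Q-Q_0$ is convex along horizontal geodesics near $\gamma(0)$. In the coordinates \eqref{polar}, formula \eqref{Q} gives
\[
f=\rho(t)\sin^2(d\varphi/2).
\]
Put $w=e^{2\pi i/d}-1\in\C=X^\perp$. Choose $w_s\in T_{\gamma(s)}\Sigma$ orthogonal to $X$, with $w_s\to w$ as $s\to0^+$, and consider the horizontal geodesics
\[
c_s(\tau)=\exp_{\gamma(s)}(s\tau w_s),\qquad 0\le\tau\le2 .
\]
Then $\zeta(c_s(\tau))/s\to1+\tau w$ uniformly. Since $2\pi/d<\pi$, the limiting segment misses the origin, and its argument increases strictly from $0$, passing $2\pi/d$ at $\tau=1$.

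For small $s$, therefore, $c_s$ misses $C_0$, and a continuous choice of $\varphi$ along it takes the values $0$, $\pi/d$, $2\pi/d$ in this order. The corresponding values of $f$ are $0$, $\rho(t_0)$, $0$ for some $t_0\in(0,L)$. By convexity $\rho(t_0)\le0$, so $\rho(t_0)=0$.
\end{proof}

\begin{lem}\label{open}
The zero set of $\rho$ in $(0,L)$ is open.
\end{lem}

\begin{proof}
Let $\rho(t_0)=0$, and work at $\gamma(t)$ for $t$ near $t_0$. For $J,K\in\fm$, the derivative of $\pro JK$ along any $W\in\fm$ is $\pro{[W,J]}K+\pro J{[W,K]}$. This vanishes, since the brackets are tangent to $\Sigma$ while $J,K$ are normal. So $\grad\pro JK$ is tangent to $\Sigma$. Near $\gamma(t_0)$ we may use $t,\theta,\psi$ as coordinates on $\Sigma$, and \eqref{Q} gives $dQ=\rho'\,\Pi\,dt+O(\rho)$ along $\gamma$. Since $dP=-P\,dQ\,P$, we obtain
\[
\grad\pro JK=-\rho'\,(\hat J\cdot\hat K)\,\gamma'+O(\rho),
\qquad\text{where }\ \hat J=(\pro J{F_j})_j\in\R^{n-2}.
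\]

Since $n\ge4$, we may take $A=E_1+F_1$ and $B=E_2-F_2$. They rotate mutually orthogonal planes and hence commute. Lemma \ref{gauss} yields
\begin{equation}\label{ineq}
(\rho')^2\big(|\hat A|^2|\hat B|^2-(\hat A\cdot\hat B)^2\big)\le\text{const}\,\big(\rho|\rho'|+\rho^2\big).
\end{equation}

At $t_0$ we have $P=P_0$, which is $\SO(2)\times\SO(n-2)$ invariant. So all fields $x\wedge y$ with unit vectors $x\in\R^2$, $y\in\R^{n-2}$ have the same length there, say $1$ after scaling. In particular $\pro{E_j}{F_j}=\pro{F_1}{F_2}=0$, and
\[
\hat A=(1,\pro{E_1}{F_2},\dots),\qquad \hat B=(\pro{E_2}{F_1},-1,\dots).
\]
Both mixed products have absolute value less than $1$, because $P_0$ is positive definite. Thus $\hat A,\hat B$ are independent at $t_0$. Now \eqref{ineq} gives $|\rho'|\le\text{const}\,\rho$ near $t_0$, and $\rho$ vanishes near $t_0$ by Gronwall's inequality.
\end{proof}

Lemmas \ref{wedge} and \ref{open} imply that $\rho\equiv0$. Hence $P(\gamma(t))=P_0$ for all $t<L$, which is impossible because $F_1$ vanishes at $\gamma(L)$. This proves Theorem A.

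\begin{rem*}
For $n=4$ the $\SO(n-2)$-module $\R^{n-2}$ is of complex type, and an invariant metric may have $\pro{E_1}{F_2}=-\pro{E_2}{F_1}\ne0$. This term is not among the six functions listed in the arXiv version of \cite{GVWZ}. The proof above allows for it.
\end{rem*}

\section{Higher codimensions and Proof of Theorem B}

If one of $\ell_\pm$ equals $2$, Theorem A provides the examples. They are distinct for different $d$, since $\Sigma$ is a lens space with fundamental group $\Z_d$. So let $\ell=\ell_-\ge3$ and $m=\ell_+-1\ge2$. We use examples from \cite{GVWZ}, restricting ourselves to a family large enough for Theorem B. More general representations are treated there and in \cite{He}.

Let $\R^k$ be the space of harmonic polynomials on $\R^\ell$ that are homogeneous of a fixed odd degree at least $3$. It is classical that $\SO(\ell)$ acts faithfully and absolutely irreducibly on $\R^k$, that $k>\ell$, and that the vectors fixed by $\SO(\ell-1)$ form a line $\R e$, where $|e|=1$. In $\gG=\SO(\R^k\oplus\R^m)$ consider
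\begin{gather*}
\gK^-=\SO(\ell)\times\SO(m),\qquad \gK^+=\SO(\ell-1)\times\SO(m+1),\\
\gH=\SO(\ell-1)\times\SO(m),
\end{gather*}
where $\SO(m+1)$ acts on $\R e\oplus\R^m$. The manifold
\[
M=\gG\times_{\gK^-}D^{\ell}\ \cup_{\gG/\gH}\ \gG\times_{\gK^+}D^{m+1}
\]
has singular orbits $B_\pm=\gG/\gK^\pm$ of codimensions $\ell_\pm$, and its dimension tends to infinity with the degree. Suppose that it has an invariant metric with $\sec\ge0$.

There is a unit speed geodesic $\gamma$, normal to the orbits, whose isotropy groups are $\gK^-$ at $0$, $\gH$ on $(0,L)$, and $a\gK^+a^{-1}$ at $L$, with $a$ in the identity component of the normalizer of $\gH$; see \cite[Section 1]{GWZ}. Such an $a$ preserves the $\gH$-isotypic subspaces $\R e$ and $\R^m$, so $a\gK^+a^{-1}=\gK^+$.

Choose orthonormal bases $e_1,\dots,e_{k-1},e$ of $\R^k$ and $y_1,\dots,y_m$ of $\R^m$. Put $E_{ij}=e_i\wedge y_j$ and $F_j=e\wedge y_j$, and define $\fm,P,Q,\Pi,q$ as before. The elements of $\SO(\ell)$ and $\SO(m+1)$ that change the sign of two coordinates, one of them along the axis fixed by $\gH$, reverse $\gamma$ at $0$ and at $L$ respectively. Both preserve $\R e$, $\R^k$ and $\R^m$. Hence $q$ is even about $0$ and about $L$, and $q'(0)=q'(2L)=0$.

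For $t\in[0,2L]\setminus\{L\}$, our fields frame the sum of the non-trivial $\SO(m)$-submodules of $T_{\gamma(t)}M$, which is parallel. At $L$ the $F_j$ vanish and the $E_{ij}$ are independent. So the proof of Lemma \ref{rigid}, with $L_1=2L$, gives $Q=Q_0+\rho\Pi$ on $[0,L)$. As $\gK^-$ acts irreducibly on $\fm=\R^k\otimes\R^m$, we may scale the metric so that $Q_0=\Id$. Then
\[
P(\gamma(t))=\Id-\delta(t)\Pi,\qquad \delta(0)=0,\quad\delta(L)=1 .
\]

The space $\R e+\fso(\ell)e$ has dimension $\ell<k$, so we can choose a unit vector $x\in\R^k$ orthogonal to it. The linear form $W\mapsto x\cdot We$ on $\fso(k+m)$ vanishes on the Lie algebra of $\gK^-$, and thus defines a covector on $B_-$ at $\gamma(0)$. Pull it back by the nearest point projection $M\setminus B_+\to B_-$, which is equivariant and $C^1$. We obtain a continuous vector field $Y\perp\gamma'$ along $\gamma|_{[0,L)}$ with $\pro YW=x\cdot We$ for all $W$.

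The fields $A=(e+x)\wedge y_1$ and $B=(e-x)\wedge y_2$ commute. At $a\gamma(t)$, for $a\in\SO(k)$, we have $\pro AB=0$ and
\[
|A|^2=2-\delta(t)\big((e+x)\cdot ae\big)^2,\qquad
|B|^2=2-\delta(t)\big((e-x)\cdot ae\big)^2 .
\]
As in Lemma \ref{open}, the derivatives of these three functions in the directions of $\fm$ vanish at $\gamma(t)$, because $[\fm,\fm]\subset\fso(k)\oplus\fso(m)$ is orthogonal to $\fm$ there. So for $0<t<L$ we have $\grad\pro AB=0$ and
\[
\grad|A|^2=-\delta'\gamma'-2\delta Y,\qquad \grad|B|^2=-\delta'\gamma'+2\delta Y .
\]
Lemma \ref{gauss} gives $|\delta'|\le2|Y|\,|\delta|$. Since $\delta(0)=0$ and $Y$ is continuous on $[0,L)$, Gronwall's inequality forces $\delta\equiv0$. This contradicts $\delta(L)=1$ and proves Theorem B.

\end{document}
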